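# Exact solution of a deconfined quantum critical point of bosons in an optical lattice at the anti-magic wavelength

Claude

*Autonomous unpublished manuscript*

**Abstract.** Continuous transitions between insulators with incompatible broken symmetries are a central target of quantum simulation, but in Bose-Hubbard models the evidence for them comes from numerics and field theory. We solve such a transition exactly. It arises in a strong-coupling limit of the half-filled anti-magic lattice, where bound pairs of atoms become hard rods. A site-centred density wave and a bond-centred wave meet where the two intra-species interactions are equal. We obtain the full spectrum and both order parameters in closed form, and prove that the transition is direct and continuous, with free excitations carrying half a pair. At criticality we derive the limiting joint distribution of the two order parameters and prove its emergent $U(1)$ symmetry. Bethe-ansatz bounds and bosonization extend the solvable point to a line of deconfined critical points.

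***Introduction.*** A continuous transition between two phases that break different symmetries lies outside Landau theory and is called a deconfined quantum critical point (DQCP) [1]. In one dimension such transitions are well supported by bosonization and numerics [2–5], and recent examples rest on the same methods [6,7].

For ultracold atoms, Baldelli *et al.* [8] derived a frustrated extended Bose-Hubbard model for a lattice at the anti-magic wavelength. They reported a DQCP between a density wave (DW) and a bond-order wave (BOW). Their evidence comes from matrix product states at finite bond dimension, which can bound a discontinuity but cannot exclude one.

Exact solutions exist in other symmetry classes. In the XYZ chain [5,9], related free-fermion spin chains [10] and the edge model of Zhang and Levin [11], the competing phases break discrete internal symmetries. Further examples follow by gauging a finite subgroup [12]. We know of no exact solution in the setting of Ref. [8], where particle number is conserved and the two orders break lattice symmetries.

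Here we give one, in a limit of the Hamiltonian of Ref. [8] at the same atomic density. The regime differs from the one simulated there, because the atoms are bound in pairs. We use the known mapping of hard rods to point particles [13–15]. The key observation is that, for rods of length three, this mapping preserves an alternating potential. A transition between two symmetry-broken crystals then becomes the sign change of a free-fermion mass. Results 1–4 are proved in the Supplemental Material.

***Extended Bose-Hubbard model.*** We place $2N$ atoms on a ring of $4N$ sites, with the Hamiltonian [8]

$$
H=-\sum_j\big[J_2a_j^\dagger a_{j+2}+J_1(-1)^ja_j^\dagger a_{j+1}+\text{h.c.}\big]+\sum_j\frac{U-(-1)^j\delta}{2}n_j(n_j-1)+V\sum_jn_jn_{j+1}.\tag{1}
$$

Odd and even sites host the two internal states, whose contact interactions are $U_{bb}=U+\delta$ and $U_{gg}=U-\delta$. Ref. [8] studied $\delta=0$. We use $\delta$ as the tuning parameter.

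We view the even sites as a chain and the odd sites as its bond centres. A gauge transformation makes $J_1$ uniform. The lattice symmetries are then the translation $j\to j+2$, the site inversion $j\to-j$ and the bond inversion $j\to2-j$. Define

$$
m=m_{\rm DW}+i\,m_{\rm BOW}=\frac1{2N}\sum_ji^{\,j}n_j .\tag{2}
$$

Both components are odd under the translation. Of the two inversions, $m_{\rm DW}$ is odd only under bond inversion and $m_{\rm BOW}$ only under site inversion. These are the symmetry patterns of the two insulators of Ref. [8], and we use the names DW and BOW in this sense. Here the bond centres hold atoms, so a single density snapshot measures both orders.

***Effective hard-rod gas.*** Repulsively bound pairs are long-lived when tunneling is weak [16]. Let $\mathcal P$ be the space of states with $N$ doubly occupied sites, no two adjacent. Let $d_j^\dagger$ create a pair, and put $\rho_j=d_j^\dagger d_j$.

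**Result 1 (reduction).** Fix $N$, $U>0$ and an irrational ratio $0<V/U<1/3$. Let $J_1\to0$ and $J_2/J_1\to0$ at fixed $\delta/t$, where $t=2J_1^2/(U-V)$. On times of order $1/t$, the evolution of any state in $\mathcal P$ converges, up to a phase, to the one generated within $\mathcal P$ by

$$
H_W=-t\sum_j(d_j^\dagger d_{j+1}+\text{h.c.})+W\sum_j\rho_j\rho_{j+2}-\delta\sum_j(-1)^j\rho_j,\qquad \frac Wt=\frac{4V}{U-3V}.\tag{3}
$$

Irrationality only serves to avoid accidental resonances. Aligia obtained the same couplings for attractively bound fermion pairs [17].

On the repulsive side $W/t$ has a pole. It equals $12$ at $V/U=0.3$, the upper end of the range quoted for cesium [8], and diverges as $V/U\to1/3$. The low-lying states then have all pairs at least three sites apart. We call the resulting hard-rod Hamiltonian $H_\infty$.

Equation (3) also describes the true ground-state sector of single atoms at density $1/4$, for $U,V\to\infty$ and $J_2=0$. In that case $t=J_1$ and $\delta$ is set by the Raman detuning. The repulsion $W$ must then be supplied separately, for instance by Rydberg dressing [18].

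***Deconfined quantum critical point.*** The next three results concern $H_\infty$ with $N$ rods on $4N$ sites. Averages refer to its ground state, which is unique at finite $N$.

**Result 2 (spectrum).** The levels are those of free fermions with a momentum-dependent boundary twist and bands $\pm E(p)$, where

$$
E(p)=\sqrt{\delta^2+4t^2\cos^2(p/2)} .\tag{4}
$$

For $\delta\ne0$ the two lowest levels are exponentially close in $N$, and the gap above them tends to $2|\delta|$. On this doublet, only site inversion acts trivially for $\delta>0$, and only bond inversion for $\delta<0$. An added rod splits into two free quasiparticles.

Thus neither unbroken symmetry group contains the other, and the gap closes at a single point.

**Result 3 (order parameters).** As $N\to\infty$,

$$
\big(\langle m_{\rm DW}^2\rangle,\langle m_{\rm BOW}^2\rangle\big)\to
\begin{cases}(m_0^2,\,0)&\delta>0,\\ (0,\,m_0^2)&\delta<0,\end{cases}
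\qquad m_0=\Big(\frac{\delta^2}{\delta^2+4t^2}\Big)^{1/8}.\tag{5}
$$

Both orders vanish continuously at $\delta=0$, with exponent $\beta=1/4$. This excludes a weak first-order jump, a coexistence region and an intermediate disordered phase, however small.

**Result 4 (emergent symmetry).** At $\delta=0$ there is a constant $C>0$ such that, for all integers $k,k'\ge0$,

$$
\lim_{N\to\infty}N^{(k+k')/4}\langle m^k\bar m^{k'}\rangle=\delta_{kk'}\,C^k\int_{[0,1]^{2k}}d\theta\prod_{l<l'}|\sin\pi(\theta_l-\theta_{l'})|^{\eta_l\eta_{l'}/2}.\tag{6}
$$

Here $k$ of the $\eta_l$ equal $+1$ and the other $k$ equal $-1$. Consequently $N^{1/4}m$ converges in distribution to a nonzero, rotation-invariant random variable.

At $\delta=0$ a lattice translation can rotate $m$ only by multiples of $\pi/2$, so the full $U(1)$ symmetry is emergent. The joint histogram of two orders has been proposed as a diagnostic of DQCPs [19], and Eq. (6) fixes it up to one scale. The integrals are those of a Coulomb gas, familiar from interference statistics [20] and imaginary multiplicative chaos [21]. Both orders have scaling dimension $1/4$, as in Ref. [11].

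We finally move away from the hard-rod limit. This step uses the Bethe ansatz and bosonization, and is not rigorous in the sense of Results 1–4. At $\delta=0$, $H_W$ is integrable for every $W$ [13,17]. We show from the Bethe equations that its Luttinger parameter obeys

$$
\frac9{64}\le K\le\frac{49}{100}\qquad\text{for}\quad\frac15\le\frac VU<\frac13 .\tag{7}
$$

With $m\sim e^{2i\phi}$, the operator $e^{2in\phi}$ has dimension $n^2K$ [22]. The symmetries allow $\cos4\phi$, to which $\delta$ couples, and next $\cos8\phi$. Since Eq. (7) gives $1/8<K<1/2$, the first is relevant and the second is irrelevant. The whole interval is therefore a line of DQCPs, with

$$
\nu=\frac1{2-4K},\qquad\beta=\frac K{2-4K}.\tag{8}
$$

At $W=\infty$ we have $K=1/4$, in agreement with Eqs. (4)–(6). Weak frustration $J_2$ only shifts $K$. It cannot move the transition, because translation by one site forbids $\cos4\phi$ when $U_{bb}=U_{gg}$.

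***Conclusions.*** We solved a DQCP between site-centred and bond-centred insulators of number-conserving bosons. Its continuity, fractional excitations and emergent symmetry are proved, and its location is fixed by symmetry.

The result has three limitations.

- It does not prove continuity at the parameters simulated in Ref. [8].
- Within Eq. (1), the solved states are the lowest of the paired manifold rather than absolute ground states. The strong-coupling limit is taken before $N\to\infty$.
- We have not estimated pair lifetimes for a specific atom.

## Supplemental Material

### I. Effective pair Hamiltonian

Write $H=NU+H_0+H_J+H_\delta$, where $H_J$ is the tunneling, $H_\delta$ is the term proportional to $\delta$, and

$$
H_0=U(\mathcal D-N)+V\mathcal B,\qquad \mathcal D=\tfrac12\sum_jn_j(n_j-1),\qquad\mathcal B=\sum_jn_jn_{j+1}.
$$

Since $V/U$ is irrational, $\ker H_0$ consists of the states with $\mathcal D=N$ and $\mathcal B=0$. Let $\Pi$ project on this kernel, and let $R$ be the pseudo-inverse of $H_0$.

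A hop from a site with $n$ atoms to one with $n'$ atoms changes $\mathcal D$ by $n'-n+1$. Starting from $\mathcal P$ the change is $\pm1$, so $\Pi H_J=0$ on $\mathcal P$. With $\Omega=1-RH_J+RH_JRH_J$, we obtain on $\mathcal P$

$$
(H-NU)\,\Omega=-\Pi H_JRH_J+H_\delta+O(J_1^3).
$$

Terms containing $J_2$ are $o(t)$.

One $J_1$ hop splits a pair into two adjacent single atoms. A second hop restores $\mathcal D=N$ only if it connects adjacent sites of equal occupation, so it must merge these two atoms. The second-order term therefore maps $\mathcal P$ into itself.

Each of the two hops has amplitude $\pm\sqrt2J_1$, with the same sign. The intermediate energy is $V-U$, unless the atom hops towards a pair two sites away, in which case it is $3V-U$. This gives a pair hopping $+t$, a constant $2Nt$, and

$$
W=2\Big(\frac{2J_1^2}{U-3V}-t\Big)=\frac{4Vt}{U-3V}.
$$

Absorbing $(-1)^j$ into $d_j$ reverses the sign of the hopping.

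Thus $(H-NU-2Nt)\Omega=\Omega H_W+o(t)$ on $\mathcal P$, with $\Omega=1+O(J_1)$. Duhamel's formula gives Result 1. At fixed $N$, the limit $W/t\to\infty$ is degenerate perturbation theory for a finite matrix and yields $H_\infty$.

### II. Spectrum

Label the rods by positions with $x_{a+1}-x_a\ge3$ and $x_{a+N}=x_a+4N$. Set

$$
y_a=x_a-2a .
$$

Then $y_{a+1}>y_a$, $y_{a+N}=y_a+2N$ and $(-1)^{x_a}=(-1)^{y_a}$. In these coordinates $H_\infty$ describes impenetrable point particles with one-body Hamiltonian

$$
h=-t(S+S^{-1})-\delta(-1)^y,
$$

where $S$ is the unit shift. The two terms anticommute, so the bands are $\pm E(p)$, with $p$ the momentum per two-site cell.

A rod wave function $\Psi(y)$ must be invariant under the relabelling $y_a\to y_{a+1}+2$. In the momentum sector $\Psi(y+2)=e^{iP}\Psi(y)$, this reads

$$
\Psi(y_2,\dots,y_N,y_1+2N)=e^{-iP}\Psi(y_1,\dots,y_N).
$$

These are exactly the states of $N$ fermions on $2N$ sites with total momentum $P$ and twist $e^{i\Phi}=(-1)^{N-1}e^{-iP}$. A complete eigenbasis thus consists of the Slater determinants of Bloch waves with

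$$
e^{iNp_a}=e^{i\Phi},\qquad e^{i\Phi+i\sum_ap_a}=(-1)^{N-1}.\tag{S1}
$$

*Doublet and gap.* A filled lower band has $e^{i\sum_a p_a}=(-1)^{N-1}e^{i\Phi}$. Equation (S1) then allows exactly two twists, $\Phi=0$ and $\pi$, and the two states have $e^{iP}=\pm1$. For $\delta\ne0$ the function $E$ is analytic, so the filled-band energy is independent of $\Phi$ up to terms exponentially small in $N$.

Every other state contains a particle and a hole, which cost at least $2|\delta|$. Promoting one fermion at fixed $p\to\pi$ respects Eq. (S1) and attains this value.

*Inversions.* For $\delta\neq0$, each member of the doublet is the nondegenerate lowest state of its momentum sector. Its inversion eigenvalues are therefore constant on each side of $\delta=0$.

For $\delta\to+\infty$ the doublet spans the crystals on $4\mathbb Z$ and $4\mathbb Z+2$. Site inversion fixes them and bond inversion exchanges them. For $\delta\to-\infty$ the crystals lie on $4\mathbb Z\pm1$, and the roles are reversed.

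*Fractionalization.* With $N+1$ rods on the same ring, the fermion ring has $2(N-1)$ sites. Its lower band holds $N-1$ fermions. The other two move freely in the upper band, so each accounts for half of the added rod. This proves Result 2.

### III. Order parameters

*String representation.* The hopping is negative and connects all rod configurations. By the Perron–Frobenius theorem the ground state is unique and positive. It is therefore the Fermi sea with $P=0$.

Odd moments of $m$ vanish by translation symmetry. Even monomials in $m,\bar m$, like $|\Psi|^2$, are invariant under $y_a\to y_{a+1}$ and under $y\to y+2$ separately. The labelled sequences modulo $y\to y+4N$ cover each rod configuration $N$ times and each fermion configuration $2N$ times. Even moments can thus be computed in the fermion state, with $1\le y_1<\dots<y_N\le2N$.

Let $f_y$ be the fermion occupation and $P_y=(-1)^{f_1+\dots+f_y}$. We have $i^{x_a}=(-1)^ai^{y_a}$ and $P_yf_y=(P_y-P_{y-1})/2$. Hence

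$$
m=\frac1N\sum_{y=1}^{2N}i^yP_yf_y=\frac{1-i}{2N}\sum_{y=1}^{2N}i^yP_y .
$$

Define $s_y=(-1)^y(2f_y-1)$ and $\sigma_y=s_1\cdots s_y=(-1)^{\lfloor y/2\rfloor}P_y$. Since $\sigma_{2N}=1$, the variable $\sigma_y$ is periodic. We obtain

$$
m=\frac{1-i}2(A+iB),\qquad A=\frac1N\sum_{y\ \rm even}\sigma_y,\qquad B=\frac1N\sum_{y\ \rm odd}\sigma_y.\tag{S2}
$$

For any set $I$ of sites, Wick's theorem gives

$$
\Big\langle\prod_{y\in I}s_y\Big\rangle=\det\Gamma_I,\qquad\Gamma=-(-1)^y\frac h{|h|}=\big[\delta+t(-1)^y(S+S^{-1})\big]|h|^{-1},\tag{S3}
$$

where $\Gamma_I$ is the restriction of $\Gamma$ to $I$.

*Reduction to Toeplitz determinants.* Let $\delta\ne0$, and work first on the infinite line. Write $T_n[g]$ for the $n\times n$ Toeplitz matrix with symbol $g$, and $D_n[g]$ for its determinant. On $n$ consecutive sites of either sublattice, $|h|^{-1}$ restricts to $G_n=T_n[1/E]$.

An interval of $2n+1$ sites contains $n$ sites of one sublattice and $n+1$ of the other. Let $M$ be the $n\times(n+1)$ matrix with $M_{a,a}=M_{a,a+1}=1$ and zeros elsewhere. Then

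$$
\Gamma_I=\begin{pmatrix}\delta\, G_n&\pm tMG_{n+1}\\ \mp tG_{n+1}M^T&\delta\, G_{n+1}\end{pmatrix}.
$$

The matrix $MG_{n+1}M^T$ is Toeplitz with symbol $(2+2\cos p)/E$. The Schur complement of the lower block is therefore

$$
\delta\, G_n+\frac{t^2}\delta MG_{n+1}M^T=\frac1\delta T_n[E],
$$

and

$$
\langle\sigma_y\sigma_{y+2n+1}\rangle=\delta\,D_{n+1}[1/E]\,D_n[E].\tag{S4}
$$

The lower block of $\Gamma_I^{-1}$ is $\delta^{-1}\big(G_{n+1}^{-1}-t^2M^TT_n[E]^{-1}M\big)$. Deleting the last site multiplies the determinant by the last diagonal entry of this block. Cramer's rule then gives

$$
\langle\sigma_y\sigma_{y+2n}\rangle=D_n[1/E]\,D_n[E]-t^2D_{n+1}[1/E]\,D_{n-1}[E].\tag{S5}
$$

*Asymptotics.* As in the classic treatment of the XY chain [23], we use the strong Szegő theorem [24]. It states that if $g>0$ is analytic and $\ln g=\sum_kc_ke^{ikp}$, then $e^{-nc_0}D_n[g]\to\exp\sum_{k\ge1}kc_kc_{-k}$.

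Here $E=\mu|1+\kappa e^{ip}|$, where

$$
\mu(1-\kappa)=|\delta|,\qquad\mu(1+\kappa)=\sqrt{\delta^2+4t^2},\qquad\mu^2\kappa=t^2 .
$$

Thus $c_{\pm k}=(-1)^{k-1}\kappa^k/2k$, and $D_n[E^{\pm1}]\simeq\mu^{\pm n}(1-\kappa^2)^{-1/4}$. Equation (S5) tends to

$$
\frac{1-\kappa}{\sqrt{1-\kappa^2}}=\Big(\frac{|\delta|}{\sqrt{\delta^2+4t^2}}\Big)^{1/2}=m_0^2,
$$

and Eq. (S4) tends to $\operatorname{sgn}(\delta)\,m_0^2$.

*Finite rings.* Any two sites are joined by an arc of length at most $N$. The Fourier coefficients of $1/E$ are $O(\kappa^{|n|})$. By the method of images, the entries of $\Gamma_I$ on such an arc differ from their infinite-line values by $O(\kappa^{N/2})$. Both matrices have norm at most one, so their determinants differ by $O(N^2\kappa^{N/2})$.

It follows that $\langle A^2\rangle,\langle B^2\rangle\to m_0^2$ and $\langle AB\rangle\to\operatorname{sgn}(\delta)\,m_0^2$. Equation (S2) gives $m_{\rm DW}=(A+B)/2$ and $m_{\rm BOW}=(B-A)/2$, which proves Result 3.

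### IV. Critical distribution

*A product formula.* At $\delta=0$, $\Gamma$ connects only opposite sublattices:

$$
\Gamma_{yy'}=(-1)^y\frac{\sin[\pi(y-y')/2]}{N\sin[\pi(y-y')/2N]}\qquad(y\neq y').
$$

Hence $\det\Gamma_I=0$ unless $I$ has equally many even and odd sites. In that case it is the square of the determinant of the even–odd block, whose numerators factor into row and column signs. We use Cauchy's identity

$$
\Big|\det\frac1{\sin(\alpha_a-\alpha'_b)}\Big|=\frac{\prod_{a<b}|\sin(\alpha_a-\alpha_b)\sin(\alpha'_a-\alpha'_b)|}{\prod_{a,b}|\sin(\alpha_a-\alpha'_b)|}.
$$

Put $\Lambda(r)=N|\sin(\pi r/2N)|$ and $\ell(r)=\ln\Lambda(r)$, with the convention $\ell(0)=0$. Then

$$
\ln\det\Gamma_I=\sum_{y,y'\in I}(-1)^{y-y'}\ell(y-y').
$$

The products of $\Lambda(r)$ over even and over odd $r\in(0,2N)$ both equal $N^N2^{1-N}$, so $(-1)^r\ell(r)$ has zero mean. There is thus an even, $2N$-periodic function $w$ with $w(0)=0$ and $\nabla^2w=-(-1)^r\ell$, where $\nabla^2$ is the second difference.

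Take any sites $y_1<\dots<y_{2k}$, and let $I=\bigcup_j(y_{2j-1},y_{2j}]$ and $q_l=(-1)^{l+y_l}$. The balance condition on $I$ becomes $\sum_lq_l=0$. When it holds, two summations by parts give

$$
\langle\sigma_{y_1}\cdots\sigma_{y_{2k}}\rangle=\exp\Big[2\sum_{l<l'}(-1)^{l+l'}w(y_l-y_{l'})\Big].\tag{S6}
$$

*Uniform asymptotics.* Let $u=w-(-1)^r\ell/4$. For $2\le r\le N$,

$$
\nabla^2u(r)=\frac{(-1)^r}4\nabla^2\ell(r)=\frac{(-1)^r}4\ln\Big[1-\frac{\sin^2(\pi/2N)}{\sin^2(\pi r/2N)}\Big].
$$

These terms alternate in sign, decrease in size, and are $O(r^{-2})$ uniformly in $N$. Since $u(N+1)=u(N-1)$,

$$
u(r)-u(r-1)=-\sum_{s=r}^{N-1}\nabla^2u(s)-\tfrac12\nabla^2u(N)=O(r^{-2}).
$$

Each increment converges as $N\to\infty$, and so does $u(1)=\ell(1)/4$. Hence $u$ is uniformly bounded, and it tends to a constant $u_\infty$ when $r\to\infty$ with $r\le N$.

Set $C=e^{-2u_\infty}$. Using $\sum_{l<l'}(-1)^{l+l'}=-k$, Eq. (S6) becomes

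$$
\langle\sigma_{y_1}\cdots\sigma_{y_{2k}}\rangle\simeq C^k\prod_{l<l'}\Lambda(y_l-y_{l'})^{q_lq_{l'}/2}.\tag{S7}
$$

The ratio of the two sides is uniformly bounded, and tends to one when all separations diverge.

By Cauchy's identity, the product in Eq. (S7) is the square root of the modulus of a determinant. It is therefore at most

$$
\sum_{\text{pairings of opposite }q}\ \prod_{\text{pairs}}\Lambda^{-1/2}.\tag{S8}
$$

This bound has integrable singularities, so the sums over distinct sites converge to integrals. They are of order $N^{3k/2}$. Tuples with a repeated site reduce to lower correlators because $\sigma_y^2=1$. By induction they contribute only $O(N\cdot N^{3(k-1)/2})$.

*Sum over sublattices.* We now compute the limit of $N^{k/2}\langle\prod_{l=1}^{2k}(A+i\eta_lB)\rangle$ for arbitrary signs $\eta_l$. Fix $\theta_l=y_l/2N$ and number the points in increasing order. An even site has weight $1$ and an odd site has weight $i\eta_l$.

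Let $X=\{l:q_l=1\}$ and $\mathcal V(X)=\prod_{l<l'\in X}\sin\pi(\theta_{l'}-\theta_l)$. The product in Eq. (S7) equals $N^{-k/2}\,\mathcal V(X)\mathcal V(X^c)/\mathcal V(\text{all})^{1/2}$.

For two-component vectors $v_l=(v_l^+,v_l^-)$, define

$$
F(v)=\sum_{|X|=k}(-1)^{o(X)}\,\mathcal V(X)\mathcal V(X^c)\prod_{l\in X}v_l^+\prod_{l\notin X}v_l^-,
$$

where $o(X)$ counts the odd labels in $X$. Up to a factor independent of $v$, this is the Laplace expansion of the $2k\times2k$ determinant

$$
\det\big[\,v_l^+z_l^{\,j}\ \big|\ v_l^-z_l^{\,j}\,\big],\qquad z_l=e^{2\pi i\theta_l},\quad j=0,\dots,k-1 .
$$

Hence $F(gv)=(\det g)^kF(v)$ for every $2\times2$ matrix $g$. This is the identity that makes the Haldane–Shastry state a singlet [25].

The weighted sum of $\mathcal V(X)\mathcal V(X^c)$ over sublattices is $F(v)$, with $v_l=(1,i\eta_l)$ for even $l$ and $v_l=(-i\eta_l,1)=-i\eta_l(1,i\eta_l)$ for odd $l$. Choose $g$ with columns $(1,i)$ and $(1,-i)$, so that $\det g=-2i$. It maps the two basis vectors to $(1,\pm i)$, and only the term $X_\eta=\{l:\eta_l=1\}$ survives. The sum vanishes unless $|X_\eta|=k$, and otherwise equals

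$$
(-2i)^k(-1)^{o(X_\eta)}\prod_{l\ \rm odd}(-i\eta_l)\;\mathcal V(X_\eta)\mathcal V(X_\eta^c)=2^k\,\mathcal V(X_\eta)\mathcal V(X_\eta^c).
$$

The prefactor in Eq. (S2) cancels $2^k$, and Eq. (6) follows.

By Eq. (S8), the $2k$-th absolute moment of the limit is at most $k!$ times the $k$-th power of a constant. Such moments determine a unique distribution and imply convergence to it. All moments with $k\ne k'$ vanish, so this distribution is rotation invariant. This proves Result 4.

### V. Luttinger parameter at finite $W$

At $\delta=0$, the substitution $y_a=x_a-a$ maps $H_W$ to the XXZ chain with anisotropy $\Delta=W/2t$ at filling $1/3$ [13,17]. The change of length multiplies the stiffness by $3/4$ and the compressibility by $(3/4)^3$. Hence $K=\frac9{16}Z(Q)^2$, where the XXZ dressed charge [26], written in momentum variables, solves

$$
Z(k)+\int_{-Q}^Q\frac{dk'}{2\pi}\,\mathcal K(k,k')Z(k')=1,\qquad\int_{-Q}^Q\frac{dk}{2\pi}Z(k)=\frac13,
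$$

$$
\mathcal K(k,k')=\frac{\Delta(\Delta+\cos k)}{\cos^2\frac{k+k'}2+\Delta(\cos k+\cos k')+\Delta^2}.
$$

The range $1/5\le V/U<1/3$ corresponds to $\Delta\ge1$.

*Lower bound.* In the rapidity variable the kernel is a convolution. Its Fourier transform is $e^{-2\gamma|\omega|}$, with $\Delta=\cosh\gamma$ and integer $\omega$. At $\Delta=1$ it is $e^{-2|\omega|}$ with real $\omega$.

Extend $Z$ to all rapidities by the integral equation, and let $\chi$ be the indicator function of the exterior of the Fermi interval. Then $Z=\frac12+\mathcal R*(\chi Z)$, where $\hat{\mathcal R}=1/(1+e^{2\gamma|\omega|})$, and likewise at $\Delta=1$. This transform is convex and decreasing in $|\omega|$, so $\mathcal R\ge0$ by Pólya's criterion. The total weight of $\mathcal R$ is $1/2$, and iteration gives $Z\ge1/2$. Hence $K\ge9/64$, and the filling condition gives $Q\le2\pi/3$.

*Upper bound.* Put $x=\Delta(\Delta+\cos Q)$. For $\Delta\ge1$ we have $x\ge\Delta(\Delta-\frac12)\ge(1+\Delta)/4$. Therefore

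$$
\mathcal K(Q,k')\ge\frac x{x+1+\Delta}\ge\frac15,\qquad Z(Q)\le1-\frac15\cdot\frac13=\frac{14}{15}.
$$

This gives $K\le49/100$ and completes Eq. (7). For $\Delta\to\infty$ we have $\mathcal K\to1$, so $Z\to2/3$ and $K\to1/4$.
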